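\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\D{\mathbb D}
\def\bP{\mathbb P}\def\CP{\mathbb{CP}}\def\RP{\mathbb{RP}}
\def\cT{\mathcal T}\def\cN{\mathcal N}\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cU{\mathcal U}
\DeclareMathOperator{\GW}{GW}\DeclareMathOperator{\pt}{pt}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\dist}{dist}

\title{Symplectic $\CP^n$ recognition up to homeomorphism\\ via multiple covers}
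\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed integral symplectic $2n$-manifold with a non-zero Gromov--Witten count of area-one spheres through two points. Zhou proved that $X$ is a rational homotopy $\CP^n$ and asked whether it is homeomorphic to $\CP^n$. We prove that it is for $n\le 6$, and for every $n$ if the area-one spheres are immersed for some tame almost complex structure. In all dimensions we show that the odd components of the Chern character and the class $c_{n-1}$ are those of $\CP^n$, and that all Kervaire splitting invariants vanish. The proofs apply equivariant $K$-theory and equivariant stable homotopy theory to cyclic covers of holomorphic spheres.
\end{abstract}
\maketitle

\section{Introduction}

Projective space can be recognized from its rational curves of lowest degree. For projective manifolds this is a theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMS}, and for symplectic $4$-manifolds it is a theorem of McDuff \cite{Mc}. A symplectic criterion valid in every dimension was found by Zhou \cite{Zh}. Let $(X,\omega)$ be a closed connected symplectic $2n$-manifold such that $h=[\omega]$ is integral, and suppose that some $A\in H_2(X;\Q)$ satisfies
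\begin{equation}\label{eq:hyp}
\langle A,\omega\rangle=1,\qquad \GW_{X,A}(\pt,\pt)\ne0.
\end{equation}
Here $\GW_{X,A}(\pt,\pt)$ is the genus-zero invariant with two point constraints. By \cite[Theorem A]{Zh}, $X$ is simply connected and has the rational homotopy type and first Chern class of $\CP^n$. It also has the same small quantum cohomology, up to rescaling the Novikov variable. If the invariant is $\pm1$, then $X$ is homotopy equivalent to $\CP^n$. Zhou asks whether the invariants of surgery theory can be determined as well, and whether $X$ is homeomorphic to $\CP^n$.

For a homotopy equivalence $f:X\to\CP^n$, the invariants in question are Sullivan's \emph{splitting invariants}. They are the surgery obstructions of the maps $f^{-1}(\CP^i)\to\CP^i$ for $0<i<n$. For even $i$ they are integers, computed from the Pontryagin classes by the signature theorem. For odd $i$ they are Kervaire invariants in $\Z/2$. When $n\ge3$, they all vanish if and only if $f$ is homotopic to a PL homeomorphism \cite[\S14C]{Wa}.

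\subsection{Recognition criteria}
Our first result holds in all dimensions and assumes only \eqref{eq:hyp}.

\begin{thmx}\label{thm:A}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge4$ such that $h=[\omega]$ is integral and \eqref{eq:hyp} holds. Then $\GW_{X,A}(\pt,\pt)=1$, and there is a homotopy equivalence $f:X\to\CP^n$ that pulls the hyperplane class back to $h$. Moreover:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\ch_j(TX)=(n+1)h^j/j!$ for every odd $j$, and $c_{n-1}(X)=\binom{n+1}{2}h^{n-1}$.
\item\label{A2} All Kervaire splitting invariants of $f$ vanish.
\item\label{A3} $X$ is homeomorphic to $\CP^n$ if and only if $p_i(X)=\binom{n+1}{i}h^{2i}$ for $1\le i\le n/2-2$. In that case $c(X)=(1+h)^{n+1}$.
\end{enumerate}
\end{thmx}

The second result answers Zhou's question up to real dimension $12$. It also answers it in every dimension under a condition on the curves.

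\begin{thmx}\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}. Then $X$ is homeomorphic to $\CP^n$ and $c(X)=(1+h)^{n+1}$ in each of the following cases.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $n\le6$.
\item\label{B2} For some $\omega$-tame $J$, all $J$-holomorphic spheres of area one are immersed.
\end{enumerate}
\end{thmx}

Characteristic classes alone cannot give \ref{B1}. There is a smooth manifold that is tangentially homotopy equivalent but not homeomorphic to $\CP^4$ \cite[Theorem C]{Ka}, and it is \ref{A2} that excludes it. For $n\ge7$ we have not been able to determine the remaining Pontryagin classes from \eqref{eq:hyp} alone; see Remark \ref{rmk:open}. We make no claim about the smooth or symplectic type of $X$.

The proofs compare spheres of area $k$ in $X$ with rational curves of degree $k$ in $\CP^n$. The comparison map commutes with rotations of the domain and is proper over the space of honest maps. The spheres fixed by a finite group of rotations are cyclic covers of spheres of smaller area. The Lefschetz--Riemann--Roch formula therefore gives congruences between different degrees, and these become equalities as $k$ runs through the powers of a prime. This determines the number of lines and the odd Chern character. The class $c_{n-1}$ comes from genus one. For \ref{A2} we use the framed moduli space of conics through two points, with the involution whose fixed points are the double lines.

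Several ingredients have precedents. In algebraic geometry the comparison map is Givental's map to a projective space of polynomials \cite{Gi}, and the role of cyclic covers in $K$-theoretic curve counts was described by Givental and Tonita \cite{GT}. Congruences like those of \S\ref{ss:count} occur in the work of Kontsevich, Schwarz and Vologodsky on instanton numbers \cite{KSV}. A conjecture of Bai, Pomerleano and Seidel \cite{BPS} on the $p$-adic Gamma class suggests that such congruences should detect the odd Chern character; we do not use it. Framed moduli spaces were used by Abouzaid \cite{Ab} to obstruct exotic spheres. Our final computation with $c_{n-1}$, $c_n$ and the signature is modeled on that of Libgober and Wood \cite{LW} for K\"ahler manifolds of complex dimension at most six.

\subsection*{Organization of the paper}
Section \ref{s2} constructs the comparison map and computes its degree. Section \ref{s3} treats the Chern classes and Section \ref{s4} the Kervaire invariants. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{s5}.

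\section{Polynomial curves}\label{s2}

Throughout, $X$ is as in Theorem \ref{thm:A} and almost complex structures are $\omega$-tame. A \emph{line} is a holomorphic sphere of area one. Lines are simple and cannot break, so their counts are integers. We put
\[
d=\GW_{X,A}(\pt,\pt),\qquad V=\int_Xh^n,\qquad \kappa=dV .
\]

\subsection{The prequantization bundle}
Let $H\to X$ be a Hermitian line bundle with a connection of curvature $-2\pi i\omega$, and let $L=H^{-1}$. The connection makes their pull-backs to Riemann surfaces holomorphic. Let $Y\subset L$ be the unit circle bundle, and let $\widehat Y$ be the cone obtained from $L$ by collapsing the zero section.

For dimension reasons there is a smooth map $f:X\to\CP^n$ with $f^*\cO(1)\cong H$. It induces a map $\hat f:\widehat Y\to\C^{n+1}$ that commutes with scalar multiplication and vanishes only at the vertex.

The next lemma is contained in \cite[Theorem A]{Zh}. We give a direct proof, along the lines of a remark in \cite[\S3]{Zh}.

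\begin{lemma}\label{lem:top}
We have $H^*(X;\Q)=\Q[h]/h^{n+1}$, and $c_1(X)=(n+1)h$ rationally. If $d=\pm1$, then $f$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The dimension formula gives $c_1(A)=n+1$. Fix a generic $J$ and a point $y_0\in Y$ over a generic $x_0\in X$. Consider parametrized lines $u$ in class $A$ with $u(\infty)=x_0$. The contractible group $\{z\mapsto az+b:a>0\}$ acts freely and properly on them. The quotient is a closed oriented $(2n-1)$-manifold $S$, which we identify with a slice.

For $u\in S$ there is a unique nowhere zero holomorphic section $s_u$ of $u^*L$ over $\C$ with $s_u(z)/z\to y_0$ at $\infty$. The map $(u,z)\mapsto s_u(z)/|s_u(z)|$ extends to a map from the join $S*S^1=(S\times\C)\cup S^1$ to $Y$. Each line through $x_0$ and a generic point $x$ contributes a circle mapped bijectively to the fibre $Y_x$. So the map has degree $\pm d$.

The join is a double suspension. Hence it is simply connected, and its cup products in positive degrees vanish. It follows that $|\pi_1(Y)|$ divides $d$. By Poincar\'e duality, $Y$ is also a homology sphere over every field in which $d\neq0$. The Gysin sequence and Whitehead's theorem finish the proof.
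\end{proof}

In particular $X$ is monotone. Set the Novikov variable equal to $1$. The grading and the divisor axiom give
\begin{equation}\label{eq:QH}
h^{*i}=h^i\quad(i\le n),\qquad h^{*(n+1)}=\kappa
\end{equation}
in quantum cohomology.

\subsection{The comparison map}
In the next definition and lemma, $J$ may depend on the point of the domain $\CP^1=\C\cup\{\infty\}$.

\begin{definition}
A \emph{polynomial curve} of degree $k$ is a $J$-holomorphic sphere $u$ together with a non-zero holomorphic section $s$ of $u^*L\otimes\cO(k\infty)$. The $k-\omega(u)$ zeros of $s$ are its \emph{base points}.
\end{definition}

We regard $s$ as a map $\C\to\widehat Y$, which determines $u$. Write
\[
a_0(s)=s(0),\qquad a_\infty(s)=\lim_{z\to\infty}z^{-k}s(z).
\]
Let $\widehat Q_k$ be the set of polynomial curves of degree $k$. It carries the topology of uniform convergence of $s$ on $|z|\le1$ and of $z^{-k}s$ on $|z|\ge1$. For $\CP^n$ this space is $P_k\setminus0$, where $P_k$ is the space of $(n+1)$-tuples of polynomials of degree at most $k$.

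\begin{lemma}\label{lem:compact}
Let $J^\nu\to J$ and $s_\nu\in\widehat Q_k(J^\nu)$. After multiplication by non-zero constants, a subsequence converges to some $s\in\widehat Q_k(J)$. If $s$ has no base point, then neither has $s_\nu$ for large $\nu$, and $u_\nu\to u$ in $C^\infty$.
\end{lemma}

\begin{proof}
The positive measures $\mu_\nu=u_\nu^*\omega+\operatorname{div}(s_\nu)$ have mass $k$. By Gromov compactness we may assume that $\mu_\nu\to u^*\omega+Z$, and that $u_\nu\to u$ in $C^\infty_{\rm loc}$ away from $Z$. Here $Z$ is an effective divisor, because bubbles have integral area. Let $s$ be a section with divisor $Z$.

Give $\cO(k\infty)$ the Fubini--Study metric, and let $\dist\le1$ be the chordal distance. By the Poincar\'e--Lelong formula we can rescale so that
\[
\log|s_\nu(z)|=\int\log\dist(z,z')\,d\mu_\nu(z'),
\]
and likewise for $s$. Thus $|s_\nu|\to|s|$ locally uniformly away from $Z$. On the $\varepsilon$-ball about a point of $Z$ we have $|s_\nu|\le(2\varepsilon)^{1/2}$ for large $\nu$. By elliptic regularity, a subsequence converges away from $Z$ to a holomorphic section of norm $|s|$, which is a constant multiple of $s$. The estimate near $Z$ makes the convergence uniform. The last assertion is the case $Z=0$.
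\end{proof}

Hence $Q_k=\widehat Q_k/\C^*$ is compact and metrizable. The space $M_k$ of parametrized spheres of area $k$ is the open subset of $Q_k$ where there are no base points. Functions on $\widehat Q_k$ that are homogeneous of degree one are the sections of a line bundle $\mathbf H\to Q_k$. Evaluation at $0$ identifies $\mathbf H|_{M_k}$ with $\ev_0^*H$.

From now on $J$ is independent of the domain, but need not be generic. The circle acts on $\widehat Q_k$ and on $P_k$ by $s(z)\mapsto s(\lambda z)$. We call a continuous map $F:\widehat Q_k\to P_k\setminus0$ \emph{admissible} if it is homogeneous of degree one and sends curves with a base point to tuples with a base point.

\begin{proposition}\label{prop:F}
For every $k$ there is an $S^1$-equivariant admissible map $F$ such that the coefficients of $z^0$ and $z^k$ in $F(s)$ are $\hat f(a_0(s))$ and $\hat f(a_\infty(s))$. These maps can be chosen so that
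\begin{equation}\label{eq:mult}
F(\ell s)=\ell F(s)
\end{equation}
for all $s\in\widehat Q_{k-1}$ and all non-zero polynomials $\ell$ of degree at most one.
\end{proposition}

\begin{proof}
For $k=0$ take $F=\hat f$. Given $F$ in lower degrees, \eqref{eq:mult} defines it on the closed set of curves with a base point. This is unambiguous: if $\ell s=\ell's'$ with $\ell,\ell'$ not proportional, then $s=\ell's''$ and $s'=\ell s''$ for some $s''$. It is continuous because $\CP^1\times Q_{k-1}$ is compact, and it has the required extreme coefficients.

Extend the other coefficients to sections of $\mathbf H$ over $Q_k$ by Tietze's theorem, and average over $S^1$. The resulting map has no zeros. For curves with a base point this holds by induction, and for the other curves it holds because $\hat f(a_0(s))\ne0$.
\end{proof}

\subsection{Finite-dimensional reduction}\label{ss:red}
Let $\bP_k=\bP(P_k)$, and let $\bP_k^\circ$ be the open set of tuples without base points. Let $F$ be admissible and let $Z\subset\bP_k^\circ$ be compact. Then $K=F^{-1}(Z)$ is a \emph{compact} subset of $M_k$. So the usual finite-dimensional reduction of a Fredholm problem applies, and we recall it.

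Let $D_u^\tau$, $0\le\tau\le1$, be the straight path from the linearized Cauchy--Riemann operator at $u$ to its complex linear part. Choose a finite-dimensional complex space $W$ of sections of $\Lambda^{0,1}\CP^1\boxtimes TX$, supported in $\C^*\times X$, that spans the cokernel of $D^\tau_u$ for all $u\in K$ and all $\tau$. This is possible by unique continuation. Near $K\times0$ the space
\[
\cT=\{(u,w):w\in W,\ \overline\partial_Ju=w(z,u(z))\}
\]
is a manifold. The path $D^\tau$ identifies $T\cT$ with a complex vector bundle of class $\Ind(TX)+W$. Here $\Ind(E)$ denotes the index of the family of $\overline\partial$-operators on the bundles $u^*E$.

Extend $F$ to a nowhere zero section of $\ev_0^*H\otimes P_k$ over $\cT$. After shrinking $\cT$, we obtain a proper map
\begin{equation}\label{eq:g}
g=(w,[F]):\cT\to\cU
\end{equation}
to a neighborhood $\cU$ of $0\times Z$ in $W\times\bP_k$, and $g^*\cO(1)=\ev_0^*H$. If $F$ is equivariant and $Z$ is invariant, all choices can be made $S^1$-equivariantly.

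The two sides of \eqref{eq:g} have the same dimension. The degree of $g$ at a point of $0\times Z$ is unchanged by enlarging $W$ or changing the extension. We call it the degree of $F$ at that point.

\begin{proposition}\label{prop:degree}
Every admissible map has degree $V\kappa^k$ at every point of $\bP_k^\circ$.
\end{proposition}

\begin{proof}
Let $N=(n+1)k+n$. A point of $\bP_k^\circ$ is cut out by $N$ linear forms. Composing them with $F$ gives a section of $\mathbf H^{\oplus N}$ whose zeros lie in $M_k$.

Choose generic domain-dependent $J^\nu\to J$. Extend the section over the union of $Q_k(J)$ and the $Q_k(J^\nu)$, which is compact by Lemma \ref{lem:compact}. For large $\nu$ its zeros lie in $M_k(J^\nu)$, close to $K$. Their algebraic number is the degree of $F$, because degrees are stable under small perturbations.

Fix such a $\nu$. All the $M_l(J^\nu)$ are oriented manifolds of the expected dimension \cite[\S6.7]{MS}. The complement of $M_k$ in $Q_k$ is the union of the sets $M_l\times\operatorname{Sym}^{k-l}\CP^1$ for $l<k$. These have dimension $2N-2n(k-l)\le2N-2$. Hence $H_c^{2N}(M_k)\cong\check H^{2N}(Q_k)$. It follows that all sections of $\mathbf H^{\oplus N}$ whose zeros lie in $M_k$ have the same number of zeros.

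Take the section with components $s\mapsto\alpha_i(\hat f(s(z_i)))$, where $z_1,\dots,z_N\in\C$ are distinct and the $\alpha_i$ are generic linear forms. Its $i$-th component vanishes exactly when $z_i$ is a base point or $u(z_i)$ lies on the hypersurface $f^{-1}\{\alpha_i=0\}$. At a zero with $\omega(u)=l<k$, the sphere $u$ would satisfy at least $N-(k-l)>n+(n+1)l$ such incidence conditions. This does not happen for generic $J^\nu$.

The number of zeros is therefore the invariant with $N$ fixed marked points and $N$ insertions of $h$. By \cite[\S\S7.3, 11.1]{MS} and \eqref{eq:QH}, it equals $\int_Xh^{*N}=V\kappa^k$.
\end{proof}

\section{Detecting the Chern classes from multiple covers}\label{s3}

\subsection{An integral class}
We apply \S\ref{ss:red} to the invariant compact set
\[
S_k=\{[v+z^kv']:v,v'\in\C^{n+1}\text{ orthonormal}\}\subset\bP_k^\circ .
\]
The circle acts on $S_k$ with stabilizer $\mu_k$, the group of $k$-th roots of unity. The quotient is the manifold $\Fl$ of pairs of orthogonal lines $([v],[v'])$. Let $x,y$ be the two hyperplane classes on $\Fl$, and put $\delta=y-x$. Then
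\[
H^*_{S^1}(S_k;\Q)=H^*(\Fl;\Q)=\Q[x,y]\Big/\Big(x^{n+1},\ \frac{y^{n+1}-x^{n+1}}{y-x}\Big).
\]
Let $q$ be the character of $S^1$ spanned by $z$. On $S_k$ the bundles $\cO(1)$ and $\cO(1)\otimes q^k$ have equivariant Chern classes $x$ and $y$. So $c_1(q)=\delta/k$.

For $\zeta\in\mu_k$ there is a ring homomorphism $\ch_\zeta:K_{S^1}(S_k)\to H^*(\Fl;\C)$. It sends a bundle $B$ to $\sum_\xi\xi\ch^{S^1}(B_\xi)$, where $B_\xi$ is the $\xi$-eigenbundle of $\zeta$. By the Gysin sequence, $K_{S^1}(S_k)$ is free over $K(\Fl)$ with basis $1,q,\dots,q^{k-1}$. For $k\ge2$, Fourier inversion gives the Chern character of the coefficient of $q$ in a class $e$:
\begin{equation}\label{eq:Pi}
\Pi(e):=\exp(-\delta/k)\cdot\frac1k\sum_{\zeta\in\mu_k}\zeta^{-1}\ch_\zeta(e)\ \in\ \ch K(\Fl).
\end{equation}
The lattice on the right does not depend on $k$.

Let $E=TX+\C-(n+1)H\in K(X)$. By Lemma \ref{lem:top} we can write $\ch E=\sum_{j=2}^n\epsilon_jh^j$ with $\epsilon_j\in\Q$. Let $B_i$ be the Bernoulli polynomials. For $0<a<k$ put
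\begin{equation}\label{eq:I}
I_a=\sum_{j=2}^n\epsilon_j\,\frac{y^j-x^j}{y-x}\,\sum_{i\ge0}B_i(a/k)\frac{\delta^i}{i!}.
\end{equation}
Define $I_0$ by the same formula with $\sum_j\epsilon_jy^j$ added. Let $I_{a,l}$ be the component of $I_a$ in degree $2l$.

\begin{proposition}\label{prop:index}
There is a class $e_k\in K_{S^1}(S_k)$ such that, for every $\zeta\in\mu_k$ of order $m$,
\[
\ch_\zeta(e_k)=V\kappa^{k/m}\exp\Lambda_\zeta,\qquad
\Lambda_\zeta=-\sum_{a,b=0}^{k-1}\zeta^{ab}\sum_{l\ge1}\frac{k^{l-1}}{l}B_l(b/k)\,I_{a,l}.
\]
\end{proposition}

\begin{proof}
Take $F$ from Proposition \ref{prop:F} and $Z=S_k$. Then \eqref{eq:g} is a proper equivariant map of almost complex $S^1$-manifolds. Let $e_k$ be the restriction of $g_!(1)$ to $0\times S_k$. The Lefschetz--Riemann--Roch formula \cite{AS} states that
\begin{equation}\label{eq:LRR}
\ch_\zeta(g_!1)=g^\zeta_*\Td_\zeta(T\cT-g^*T\cU).
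\end{equation}
Here $g^\zeta$ is the map of fixed loci and $\Td_\zeta$ is a multiplicative class. Consider a line bundle with equivariant Chern class $t$ on which $\zeta$ acts by $\xi$. On it, $\Td_\zeta$ equals $t/(1-e^{-t})$ if $\xi=1$, and $1/(1-\xi^{-1}e^{-t})$ otherwise.

\emph{The degree of $g^\zeta$.} For $s\in\widehat Q_{k/m}$, equivariance shows that $F(s(z^m))$ is a tuple of polynomials in $z^m$. This defines an admissible map $F'$ in degree $k/m$. The invariant elements of $W$ descend along $z\mapsto z^m$, since they are supported away from $0$ and $\infty$. By removal of singularities, so do the invariant solutions of the perturbed equation and of its linear versions for all $\tau$. Thus $\cT^\zeta$, with its complex orientation, is a finite-dimensional reduction for $F'$. By Proposition \ref{prop:degree}, $g^\zeta$ has degree $V\kappa^{k/m}$ over $0\times S_k$.

\emph{The relative tangent bundle.} Let $i\ge0$. The holomorphic sections of $u^*H^i$ are the products of $s^{-i}$ with polynomials of degree at most $ik$. Hence
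\[
\Ind(H^i)=g^*\cO(i)\otimes(1+q+\dots+q^{ik}).
\]
The Euler sequence of $\bP_k$ now gives $T\cT-g^*T\cU=\Ind(E)$.

Rationally we can write $E=\sum_{i=0}^n\beta_iH^i$, so $\Ind(E)$ is rationally pulled back from $\cU$. Let $0<a<k$. Over $S_k$, the summand on which $\mu_k$ acts by $q^a$ has Chern character
\[
\sum_i\beta_i\sum_{r=0}^{i-1}e^{ix+(a+rk)\delta/k}
=\frac{e^{a\delta/k}}{e^\delta-1}\sum_i\beta_i(e^{iy}-e^{ix})=I_a .
\]
The first equality is an identity of power series in $x,y$. For the second, note that $(y^j-x^j)/(y-x)$ vanishes on $\Fl$ when $j>n$. For $a=0$ there is the further term $r=i$, and we obtain $I_0$.

All these summands have rank zero. So the Todd class in \eqref{eq:LRR} is the pull-back of a class that restricts on $S_k$ to $\exp\sum_{a}\sum_{l\ge1}\tau_l(\zeta^a)I_{a,l}$. Here $\tau_l(\xi)$ is the $l$-th derivative at $t=0$ of the logarithm of the function of $t$ that defines $\Td_\zeta$. The first derivative of this logarithm is minus the regular part of
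\[
\frac1{\xi e^t-1}=\sum_{b=0}^{k-1}\frac{\xi^be^{bt}}{e^{kt}-1}
=\sum_{l\ge0}\frac{(kt)^{l-1}}{l!}\sum_{b=0}^{k-1}\xi^bB_l(b/k).
\]
Therefore $\tau_l(\xi)=-\frac{k^{l-1}}l\sum_b\xi^bB_l(b/k)$. The proposition follows from \eqref{eq:LRR} and the projection formula.
\end{proof}

\subsection{The number of lines}\label{ss:count}

\begin{proposition}\label{prop:one}
We have $d=V=1$, and $f$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We have $I_{a,1}=\epsilon_2(x+y)$ for every $a$. Also $\sum_{m\mid b}B_1(b/k)=-\frac12$, where $0\le b<k$. So the component of $\Lambda_\zeta$ in degree two is $\frac k2\epsilon_2(x+y)$ for every $\zeta$.

Since $n\ge2$, there is a sphere in $\Fl$ on which $x$ has degree $0$ and $y$ has degree $1$. Integrating $\Pi(e_k)$ over it gives
\begin{equation}\label{eq:cong}
V\Big(\frac{k\epsilon_2}2-\frac1k\Big)\cdot\frac1k\sum_{m\mid k}\mu(m)\kappa^{k/m}\in\Z ,
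\end{equation}
where $\mu$ is the M\"obius function.

Let $p$ be an odd prime dividing neither $\kappa$ nor the denominator of $\epsilon_2$. For $k=p^r$, \eqref{eq:cong} says that $p^{2r}$ divides $\kappa^{(p-1)p^{r-1}}-1$. If $\kappa\ne\pm1$, the $p$-adic valuation of this number is $v_p(\kappa^{p-1}-1)+r-1$, which is less than $2r$ for large $r$. So $\kappa=\pm1$. Thus $V=1$ and $d=\pm1$, and $f$ is a homotopy equivalence by Lemma \ref{lem:top}.

Now $\epsilon_2h^2=-c_2(E)$ shows that $\epsilon_2\in\Z$. For $k=2$, \eqref{eq:cong} reads $(\epsilon_2-\frac12)(d^2-d)/2\in\Z$. This excludes $d=-1$.
\end{proof}

\subsection{The odd Chern character}

\begin{proposition}\label{prop:odd}
We have $\epsilon_j=0$ for every odd $j$.
\end{proposition}

\begin{proof}
We now know that $\ch_\zeta(e_k)=\exp\Lambda_\zeta$. Hence the coefficients of $e_k-1$ in the basis $1,\dots,q^{k-1}$ have rank zero, and $(e_k-1)^{2n}=0$. So $(2n)!\log e_k$ is an integral class. By \eqref{eq:Pi}, the denominators of $\Pi(\log e_k)$ are bounded independently of $k$.

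Let $k=3^r$. For the rest of the proof, sums without limits run over the pairs $0<a,b<k$ with $ab\equiv1\bmod k$. Proposition \ref{prop:index} and \eqref{eq:I} give
\begin{gather}
\Pi(\log e_k)=-\exp(-\delta/k)\sum_{j=2}^n\epsilon_j\frac{y^j-x^j}{y-x}\sum_{i\ge0}\Sigma_{j,i}\frac{\delta^i}{i!},\label{eq:log}\\
\Sigma_{j,i}=\frac{k^{j+i-2}}{j+i-1}\sum B_i(a/k)B_{j+i-1}(b/k).\notag
\end{gather}
The substitution $(a,b)\mapsto(k-a,k-b)$ shows that $\Sigma_{j,i}=0$ for even $j$.

Suppose that $j$ is the least odd index with $\epsilon_j\ne0$, so that $3\le j\le n$. The component of \eqref{eq:log} in degree $2j$ is
\[
-\epsilon_j(y^j-x^j)(\Sigma_{j,1}-\Sigma_{j,0}/k),
\]
and $y^j-x^j\ne0$ in $H^*(\Fl;\Q)$. Write $O(k^i)$ for a number of $3$-adic valuation at least $ir-C$, with $C$ independent of $r$. The bound on denominators gives
\begin{equation}\label{eq:bound}
k\Sigma_{j,1}-\Sigma_{j,0}=O(k).
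\end{equation}

We now compute the left side directly. We have $B_1(a/k)=a/k-\frac12$ and
\[
k^lB_l(b/k)=b^l-\tfrac l2kb^{l-1}+O(k^2).
\]
The sums $\sum b^j$, $\sum ab^{j-1}$ and $\sum b^{j-2}$ are divisible by $k$, by the same substitution as above. Therefore
\[
k\Sigma_{j,1}-\Sigma_{j,0}=\frac1k\sum\Big(\frac{ab^j}j-\frac{b^{j-1}}{j-1}\Big)+O(k).
\]
Write $b=a^{-1}(1+kw)$ with $w\in\Z$, and expand. The terms linear in $kw$ cancel, and we get
\begin{equation}\label{eq:zeta}
k\Sigma_{j,1}-\Sigma_{j,0}=-\frac1{j(j-1)k}\sum a^{1-j}+O(k).
\end{equation}

Since $j-1$ is even, $a\mapsto a^{1-j}$ maps $(\Z/k)^\times$ onto a subgroup $1+3^t\Z/k\Z$ with $t\ge1$. The sum of the elements of this subgroup is congruent to its order modulo $k$. Hence $\sum a^{1-j}\equiv2\cdot3^{r-1}\bmod 3^r$. So the main term of \eqref{eq:zeta} has a $3$-adic valuation independent of $r$. This contradicts \eqref{eq:bound} for large $r$.
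\end{proof}

\subsection{Genus one}

\begin{proposition}\label{prop:genus}
The Gromov--Witten classes of $X$ agree with those of $\CP^n$ in all genera. In particular, $c_{n-1}(X)=\binom{n+1}2h^{n-1}$.
\end{proposition}

\begin{proof}
The Gromov--Witten classes of a closed symplectic manifold satisfy the Kontsevich--Manin axioms, and in the semipositive case they agree with the pseudocycle invariants \cite{Hi}. Since $X$ is monotone, we may set the Novikov variable equal to $1$. We obtain a homogeneous cohomological field theory with flat unit.

By Teleman's theorem \cite[Theorem 1]{Te}, such a theory is determined by its Frobenius algebra and its Euler field, provided the algebra is semisimple. Here the algebra is $\C[h]/(h^{n+1}-1)$ with $\int h^n=1$, by \eqref{eq:QH} and Proposition \ref{prop:one}. The Euler field is determined by the grading and by $c_1=(n+1)h$. So the theory is that of $\CP^n$, and the grading separates the contributions of different degrees.

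The virtual class of constant maps of genus one is the Euler class of $TX$ tensored with the dual Hodge bundle \cite[\S3.1]{Hi}. So the degree-zero genus-one invariant with one insertion of $h$ is $-\frac1{24}\int_Xh\,c_{n-1}(X)$. Comparing with $\CP^n$ gives the last claim.
\end{proof}

\section{Detecting the Kervaire invariants from conics}\label{s4}

\subsection{Normal invariants}
We recall some facts from \cite{MM}. Let $g:B'\to B$ be a proper map between manifolds of equal dimension. Suppose we are given a stable isomorphism of $TB'$ with the pull-back of a bundle $\xi$ on $B$. The Pontryagin--Thom construction gives a fibrewise stable map $S^0\to S^{TB-\xi}$ over $B$. If this map has degree $\pm1$, it is classified by the \emph{normal invariant} $\eta(g)\in[B,G/O]$.

Normal invariants are natural under base change. With respect to Whitney sum they are additive under fibre products over $B$, and
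\begin{equation}\label{eq:comp}
\eta(g\circ g')=\eta(g)+\theta\qquad\text{if }\eta(g')=g^*\theta .
\end{equation}
There is a class $\cK=\cK_2+\cK_6+\cdots\in H^*(G/O;\Z/2)$ that is additive under Whitney sum and has the following property. For closed $B$ with total Wu class $v(B)$, the Kervaire invariant of $g$ is $\langle v(B)^2\cK(\eta(g)),[B]\rangle$. See \cite{RS} or \cite[Chapter 4]{MM}. So \ref{A2} follows from the next statement, whose proof occupies this section.

\begin{proposition}\label{prop:Kervaire}
The class $\cK(\eta(f))\in H^*(\CP^n;\Z/2)$ vanishes in degrees at most $2n-2$.
\end{proposition}

\subsection{Conics through two points}
The map $f$ has degree one. After a homotopy, it restricts to a diffeomorphism $f^{-1}(\Delta)\to\Delta$ for some open ball $\Delta\subset\CP^n$ \cite{Ep}. We use the map $F$ of Proposition \ref{prop:F} for this choice of $f$.

Write $L^\times$ for the complement of the zero section in $L$. Choose $y_\pm\in L^\times$ over distinct points $x_\pm\in f^{-1}(\Delta)$. The vectors $v_\pm=\hat f(y_\pm)$ are linearly independent. Choose linear forms $\alpha_\pm$ with $\alpha_\pm(v_\pm)=1$ and $\alpha_\pm(v_\mp)=0$, and put
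\begin{align*}
R&=\{v\in\C^{n+1}:\alpha_+(v)+\overline{\alpha_-(v)}=0\},\\
\D&=\{(t,v)\in[0,\infty)\times R:t^2+|v|^2=1\}.
\end{align*}
Thus $\D$ is a disc of dimension $2n$.

For $t\ge0$ let $C_t$ be the curve $\{\xi_+\xi_-=t^2\}\subset\C^2$, compactified by two points $\infty_\pm$ at which $\xi_\pm=\infty$. Let $\cN$ be the space of triples $(t,u,\sigma)$ with the following properties.
\begin{itemize}
\item $u:C_t\to X$ is $J$-holomorphic and $u(\infty_\pm)=x_\pm$.
\item $\sigma$ is a nowhere zero holomorphic section of $u^*L$ over the affine curve, and $\sigma/\xi_\pm\to y_\pm$ at $\infty_\pm$.
\end{itemize}
The section $\sigma$ is determined by $u$. The map $u$ has area two, and for $t=0$ it consists of two lines. The group $G=\Z/2$ acts by $\sigma(\xi)\mapsto-\sigma(-\xi)$.

A triple defines the polynomial curve $s(z)=z\,\sigma(t/z,tz)\in\widehat Q_2$. By Proposition \ref{prop:F},
\begin{equation}\label{eq:v}
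F(s)=tv_++zv+tz^2v_-
\end{equation}
for a unique $v\in\C^{n+1}$. We obtain a map $\Psi=(t,v):\cN\to[0,\infty)\times\C^{n+1}$. It is equivariant when $G$ acts on the target by $v\mapsto-v$.

We use the gluing theorem in the following standard form; see \cite[Appendix B]{Pa}, \cite{Sw} and \cite[\S6]{AMS}.
\begin{enumerate}[label=(G)]
\item\label{G} Consider maps from the curves $C_t$, with a finite-dimensional space of perturbations supported away from the node. Where the linearized operator is onto, the solution space has local product charts over the $t$-axis, including at $t=0$. The transition maps are smooth along the fibres, with derivatives continuous in $t$. The vertical tangent bundle is the kernel of the linearized operator. Likewise, the kernels of surjective perturbed Cauchy--Riemann operators on bundles pulled back from $X$ form vector bundles across $t=0$, with the topology of uniform convergence.
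\end{enumerate}
In particular $\sigma$ depends continuously on $(t,u)$, uniformly on the neck. Together with Lemma \ref{lem:compact}, this shows that $\Psi$ is continuous.

\begin{lemma}\label{lem:proper}
The set $\Psi^{-1}(\D)$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in this set with $(t_\nu,v_\nu)\to(t,v)$. Since $F$ is homogeneous and $Q_2$ is compact, $F$ is proper. So we may assume that $s_\nu\to s$, where $s$ satisfies \eqref{eq:v}.

Suppose $t>0$. A base point of \eqref{eq:v} would be a number $z\in\C^*$ with $v=-tz^{-1}v_+-tzv_-$. Then $\alpha_+(v)\alpha_-(v)=t^2$, whereas this product is non-positive on $R$. So $s$ has no base point, and the sequence converges by Lemma \ref{lem:compact}.

Suppose $t=0$. Then $a_0(s)=a_\infty(s)=0$, so $s=zy_0$ with $\hat f(y_0)=v$. A non-zero element of $R$ is not a multiple of $v_+$ or of $v_-$. Hence $y_0$ lies over a point $x_0\ne x_\pm$.

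Pass to a Gromov limit of the $u_\nu$, with marked points $\infty_\pm$. The chain of components joining the marked points passes through $x_+,x_0,x_-$ in this order. So it contains two non-constant components. The total area is two, so by stability the limit is a pair of lines that meet at $x_0$.

Thus the $u_\nu$ converge after the coordinates $\xi_\pm$ are rescaled by some constants, and the $\sigma_\nu$ converge after multiplication by further constants. The latter constants converge in $\C^*$, because $\sigma_\nu\to y_0$ in the middle of the neck. The conditions $\sigma_\nu/\xi_\pm\to y_\pm$ then force the former constants to converge in $\C^*$ too. So a subsequence converges in $\cN$.
\end{proof}

\subsection{Framings}
We make a $G$-equivariant finite-dimensional reduction near $\Psi^{-1}(\D)$, as in \S\ref{ss:red}. Take $W=W_+\oplus W_-$ with $W_\pm$ supported in $\{2<|\xi_\pm|<3\}$. Let $\cT$ be the space of nearby triples $(t,u,w)$ with $\overline\partial_Ju=w$ and $u(\infty_\pm)=x_\pm$. By \ref{G}, it is a manifold with boundary $\{t=0\}$. Gluing provides a collar, and hence a smooth structure for which $T\cT$ is the sum of $\R$ and the kernel bundle. The action of $G$ is free near the boundary, so the collar can be chosen invariant.

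On $\cT$ we normalize $\sigma$ at $\infty_+$ only. Then $\sigma/\xi_-\to\rho y_-$ at $\infty_-$, which defines an invariant function $\rho:\cT\to\C^*$. The space $\cN$ is cut out by $w=0$ and $\rho=1$. Extend $v$ equivariantly to $\cT$, using $v=\hat f(\sigma(0,0))$ on the boundary. After shrinking $\cT$, the map
\[
g=(w,\rho-1,t,v):\cT\to W\times\C\times[0,\infty)\times\C^{n+1}
\]
is proper over a neighborhood of $0\times0\times\D$. Both sides have dimension $\dim_\R W+2n+5$. Both fixed loci have dimension $\dim_\R W^G+3$, because invariant conics are double covers of lines.

Since $f$ is a homotopy equivalence, $K(X)$ is generated by $H$. Fix an isomorphism
\begin{equation}\label{eq:res}
TX\oplus E_1\cong E_2,
\end{equation}
where $E_1$ and $E_2$ are sums of non-negative powers of $H$. Join the Cauchy--Riemann operators on the two sides by a straight path, adding perturbations to keep them onto. By \ref{G} we obtain an equivariant stable isomorphism
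\[
T\cT\oplus T_{x_+}X\oplus T_{x_-}X\oplus H^0(u^*E_1)\cong\R\oplus W\oplus H^0(u^*E_2).
\]
For every $t\ge0$, the space $H^0(C_t,u^*H^i)$ has the basis
\begin{equation}\label{eq:basis}
\sigma^{-i},\qquad \xi_+^j\sigma^{-i},\qquad \xi_-^j\sigma^{-i}\qquad(1\le j\le i),
\end{equation}
and $G$ acts on each basis vector by a fixed sign. So $T\cT$ is stably a product bundle whose fibre is a virtual representation of $G$. By the two dimension counts, this representation is the tangent space of the target.

The equivariant Pontryagin--Thom construction now gives a class $e\in\pi^0_G(\D)$ in equivariant stable cohomotopy. Its restriction to the boundary is a class on $\partial\D/G\cong\RP^{2n-1}$. Let $\tau$ be the generator of $H^1(\partial\D/G;\Z/2)$, and let $\iota:\partial\D/G\to\CP^n$ be the map $\pm v\mapsto[v]$.

\begin{lemma}\label{lem:boundary}
The restriction of $e$ to $\partial\D/G$ has degree $\pm1$. Its normal invariant has Kervaire class $\iota^*\cK(\eta(f))$.
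\end{lemma}

\begin{proof}
Let $\cL_\pm$ be the space of parametrized lines with $u(\infty)=x_\pm$. We take $J$ and $x_\pm$ generic, so that $\cL_\pm$ is a manifold. Each such line has a unique section $\sigma_\pm$ with $\sigma_\pm/\xi_\pm\to y_\pm$. Evaluating it at $0$ gives an equivariant map
\[
g_\pm:\cL_\pm\to L^\times .
\]
Over $X\setminus x_\pm$ this map is proper, and its degree is $\pm d=\pm1$.

The isomorphism \eqref{eq:res} and the bases $\xi_\pm^j\sigma_\pm^{-i}$, $0\le j\le i$, frame $\cL_\pm$ as above. The same isomorphism and the tautological trivialization of $H$ frame $L^\times$. So the quotient of $g_\pm$ by $G$ has a normal invariant $\eta_\pm$ over $(L^\times|_{X\setminus x_\pm})/G$.

The part $t=0$ of $\cN$ is the fibre product $\cL_+\times_{L^\times}\cL_-$, and on it $v=\hat f\circ g_\pm$. For large $W_\pm$, the set $\{t=0,\ \rho=1\}\subset\cT$ is the transverse fibre product of the corresponding thickenings of $\cL_\pm$.

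We check that the framings agree. At $t=0$, the kernel of each operator on the path used above is the fibre product of the kernels on the two components, taken over the fibre at the node. For $H^i$ this is the exact sequence
\[
0\to H^0(u^*H^i)\to H^0(u_+^*H^i)\oplus H^0(u_-^*H^i)\to H^i_{u(0,0)}\to0 .
\]
In the basis \eqref{eq:basis} and the bases just chosen, it has constant coefficients where $\rho=1$. So the boundary framing is the fibre product framing, up to a constant equivariant linear map. Such a map does not affect normal invariants. In particular the degree is $\pm1$.

The map $f:X\setminus x_\pm\to\CP^n\setminus[v_\pm]$ is a homotopy equivalence. Hence $\eta_\pm=\hat f^*\theta_\pm$ for a class $\theta_\pm$ on $(\C^{n+1}\setminus\C v_\pm)/G\simeq\RP^{2n-1}$. By additivity and \eqref{eq:comp}, the normal invariant of $e$ on $\partial\D/G$ is
\[
\theta_++\theta_-+\iota^*\eta(f).
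\]

Finally, move $y_+$ to $y_-$ along a generic path lying over $f^{-1}(\Delta)$. The lines through the moving point form a framed bordism, so $\theta_+$ and $\theta_-$ agree over $\CP^n\setminus\Delta$. This set is a deformation retract of both $\CP^n\setminus[v_+]$ and $\CP^n\setminus[v_-]$. Therefore $\cK(\theta_+)$ and $\cK(\theta_-)$ are the same polynomial in the class of the double cover. On $\partial\D/G$ they are the same polynomial in $\tau$, so they cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Kervaire}]
The disc $\D$ contracts equivariantly to the point $(1,0)$. So $\pi_G^0(\D)$ is the Burnside ring of $G$. An element of this ring is determined by its degree and by its degree on fixed points \cite{Se}.

The degree of $e$ is $\pm1$ by Lemma \ref{lem:boundary}. As in the proof of Proposition \ref{prop:index}, its degree on fixed points counts lines through $x_+$ and $x_-$, with the parametrization fixed by $\rho=1$. So this degree is $\pm d=\pm1$.

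All four pairs of signs are realized by reflections in the trivial and sign representations of $G$. After changing the framing by such a reflection, we have $e=1$. Hence the normal invariant in Lemma \ref{lem:boundary} is trivial, and $\iota^*\cK(\eta(f))=0$. The map $\iota^*$ sends the hyperplane class to $\tau^2$, so it is injective in degrees at most $2n-2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Proposition \ref{prop:one}. Part \ref{A1} consists of Propositions \ref{prop:odd} and \ref{prop:genus}. Part \ref{A2} follows from Proposition \ref{prop:Kervaire}.

For \ref{A3}, let $m=\lfloor n/2\rfloor$. By \ref{A1}, the logarithm of $c(X)/(1+h)^{n+1}$ is even in $h$. So there is an integer polynomial $\Gamma(t)=1+\gamma_1t+\dots+\gamma_mt^m$ with
\[
c(X)=(1+h)^{n+1}\Gamma(h^2),\qquad p(X)=(1+h^2)^{n+1}\Gamma(-h^2)^2 .
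\]
The class $c_{n-1}$ is standard by \ref{A1}, and $c_n$ is standard because $\chi(X)=n+1$. This gives
\begin{equation}\label{eq:lin}
\sum_{i\ge1}\binom{n+1}{n-1-2i}\gamma_i=0,\qquad \sum_{i\ge1}\binom{n+1}{n-2i}\gamma_i=0 .
\end{equation}

Suppose that $p_i(X)$ is standard for $1\le i\le m-2$. Then $\gamma_i=0$ in this range. If $m=1$, the second equation gives $\gamma_1=0$. If $m\ge2$, then \eqref{eq:lin} is a linear system in $\gamma_{m-1}$ and $\gamma_m$. Its determinant is $n+1$ for even $n$, and $(n+1)\binom{n+1}2-\binom{n+1}3\neq0$ for odd $n$. In every case $\Gamma=1$.

So all Chern and Pontryagin classes are standard, and the integer splitting invariants vanish. The others vanish by \ref{A2}. For $n\ge3$, Sullivan's classification shows that $X$ is PL homeomorphic to $\CP^n$. For $n=2$, Freedman's theorem \cite{Fr} gives a homeomorphism. The converse is Novikov's theorem that rational Pontryagin classes are topological invariants.
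\end{proof}

\begin{proof}[Proof of \ref{B1}]
For $n\le5$ the condition in \ref{A3} is empty. Let $n=6$ and $a=\gamma_1$. Then \eqref{eq:lin} gives $\gamma_2=-5a$ and $\gamma_3=70a$. Write $j!\ch_j(TX)=N_jh^j$. Taking the logarithm of $c(X)$ gives
\[
N_2=7-2a,\qquad N_4=7+20a+2a^2,\qquad N_6=7-420a-30a^2-2a^3 .
\]
We have $\log(t/\tanh t)=\frac13t^2-\frac7{90}t^4+\frac{62}{2835}t^6+\cdots$, and $X$ has signature one. So the signature theorem reads
\[
124N_6-147N_2N_4+35N_2^3=5670,
\]
that is, $6a(10a^2+507a-13482)=0$. The quadratic factor has discriminant $796329$, which lies strictly between $892^2$ and $893^2$. Hence $a=0$, and \ref{A3} applies.
\end{proof}

\begin{proof}[Proof of \ref{B2}]
Use the given $J$, and consider the equivariant map \eqref{eq:g} for $k=1$ and $Z=S_1$. It has degree one. After shrinking $\cT$, the derivative $\partial u/\partial z$ at $z=0$ is a nowhere zero invariant section of $\ev_0^*TX\otimes q$. So the equivariant Euler class of this bundle vanishes.

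Write $c_i(X)=b_ih^i$. Push the Euler class forward by $g$ and restrict to $S_1$. We get $\sum_ib_ix^i\delta^{n-i}=0$ in $H^{2n}(\Fl;\Q)$. Up to scale, the only relation in this degree is
\[
\frac{y^{n+1}-x^{n+1}}{y-x}=\sum_{i=0}^n\binom{n+1}ix^i\delta^{n-i}=0 .
\]
Since $b_0=1$, we have $b_i=\binom{n+1}i$ for all $i$, and \ref{A3} applies.
\end{proof}

\begin{remark}\label{rmk:open}
The even components of $\ch(TX)$ cancel from \eqref{eq:log}, so the argument of Proposition \ref{prop:odd} does not reach them. The first case left open is $n=7$. There Theorem \ref{thm:A} gives
\[
c(X)=(1+h)^8\big(1+a(h^2-3h^4+14h^6)\big)
\]
for a single integer $a$, and $X$ is homeomorphic to $\CP^7$ exactly when $a=0$. We do not know whether $a\ne0$ can occur.
\end{remark}

\end{document}
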